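# Automorphic functions on thickened curves

Claude

*Autonomous unpublished manuscript*

**(0.1)** Let $\Lambda$ be a complete discrete valuation ring with uniformizer $\varepsilon$ and finite residue field $k=\mathbb F_q$, with $q$ odd. Let $C$ be a smooth proper curve over $\Lambda/\varepsilon^n$ whose reduction $\bar C$ is geometrically connected of genus $g$. Denote by $F$ the local ring of $C$ at its generic point, by $A$ its ring of adeles, and by $O\subset A$ the integral adeles. Put
$$G=PGL_r,\qquad X=G(F)\backslash G(A),\qquad K=G(O).$$
Then $X/K$ is the set of rank $r$ vector bundles on $C$, up to twisting by line bundles.

For an effective Cartier divisor $D$ on $C$, let $K_D\subset K$ be the principal congruence subgroup. Let $\mathcal V(C,D)$ be the space of finitely supported functions on $X/K_D$. The Hecke algebra $\mathcal H_D$ of the pair $(G(A),K_D)$ acts on it. A function $f\in\mathcal V(C,D)$ is called *Hecke-finite* if $\dim\mathcal H_Df<\infty$. It is called *cuspidal* if
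$$\int_{U(F)\backslash U(A)}f(ux)\,du=0$$
for all $x\in G(A)$ and for the unipotent radical $U$ of every proper standard parabolic subgroup.

For $n=1$ the two classes coincide and form a finite-dimensional space [H] [L]. For $n>1$ the Hecke algebra is noncommutative even when $D=0$, and the Iwasawa decomposition fails. This case arose in the work of Braverman and Kazhdan on bundles over curves over local fields [BK1], and was studied by them with Polishchuk [BKP]. That work leaves two problems:

**(a)** Prove the conjecture of Braverman and Kazhdan that the Hecke-finite functions form a finite-dimensional space.

**(b)** Decide whether the cuspidal functions form a finite-dimensional space, and whether they are the same as the Hecke-finite ones.

For $PGL_2$ and $n=2$ the answers are affirmative [BKP]. All the cases known to us have $n\le2$.

**(0.2)** In this note we solve (a) for $PGL_2$ and every $n$, and we show that (b) has a negative answer from $n=3$ on. For a rank 2 bundle $E$ on $C$ with reduction $\bar E$, let $\iota(E)$ be the maximum of $2\deg\ell-\deg\bar E$ over line subbundles $\ell\subset\bar E$.

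**(0.2.1) Theorem.** *Let $r=2$. For every $n$ and $D$, each Hecke-finite function in $\mathcal V(C,D)$ is supported on the finite set*
$$\{\iota\le 2g-2+\deg D\}\subset X/K_D.$$
*In particular, the Hecke-finite functions form a finite-dimensional space.*

The proof identifies this space, see (4.5.1). It follows that the sum of all admissible subrepresentations of $C_c^\infty(X)$ is admissible.

**(0.2.2) Theorem.** *Let $r\ge2$, $g\ge1$ and $n\ge3$. Then the cuspidal functions in $\mathcal V(C,0)$ form an infinite-dimensional space. For $r=2$ they are therefore not all Hecke-finite.*

Problem (a) for groups of higher rank, and the case of even $q$, are not settled here.

**(0.3)** The method has a parallel in Kapranov's semiinfinite symmetric powers [K]. There, measures on an ind-pro vector space are assembled from measures on all of its finite-dimensional subquotients, linked by restriction and by integration along fibers. An automorphism which preserves no lattice still acts on the result, because it carries one subquotient to another.

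We think of $A^r$ as a single subquotient of a space of Laurent series in $\varepsilon$. The matrix $\operatorname{diag}(\varepsilon,1,\dots,1)$ is not an automorphism of it, but relates it to a neighboring subquotient. Restriction followed by summation then takes functions in length $n-1$ to functions in length $n$. This produces the cusp forms of Theorem 0.2.2. Read backwards, the same passage reveals a symmetry which is invisible in length $n$ and which is incompatible with Hecke-finiteness.

That symmetry comes from a Heisenberg module containing the vacuum of a lattice, on which automorphisms act projectively (compare [K, 2.3–2.4]). Over a finite ground field this module goes back to Weil [W]. We need only two adjacent subquotients, so we do not form a limit.

**(0.4)** The decomposition of automorphic functions by adjoint orbits and the notion of a strongly cuspidal function come from [BKP]. Section 3 is an adelic version of the Clifford theory of $GL_2(\Lambda/\varepsilon^n)$, see [Hi] [S]. The operator of §2 has a local model in Casselman's description of the restriction from $GL_2$ of a local field to a maximal compact subgroup [C]. For related local results over two-dimensional local fields, see [BK2]. Our proofs use no result of [BK1], [BK2] or [BKP].

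## §1. Subquotients and Fourier expansions

**(1.1) Congruence subgroups.** Let $R$ be one of $F,A,O$. Put $\bar R=R/\varepsilon$ and $R'=R/\varepsilon^{n-1}$. A prime will always refer to the curve $C'=C\bmod\varepsilon^{n-1}$. By flatness, $\varepsilon^iR/\varepsilon^{i+1}R\cong\bar R$ for $i<n$. Put
$$G^i(R)=\operatorname{Ker}\bigl(G(R)\to G(R/\varepsilon^i)\bigr).$$

Since $\bar A/\bar F$ is compact, so is $G^1(F)\backslash G^1(A)$. The same holds for the other nilpotent groups below, all of which are filtered by additive groups $\bar R$. Hence the reduction map from $X/K_D$ to bundles on $\bar C$ has finite fibers. For $r=2$ it follows that $\iota$ is bounded only on finite subsets of $X/K_D$.

**(1.2) Shifting the lattice.** Let $n\ge2$, and write matrices in blocks of sizes $1$ and $r-1$. Let $I(R)\subset G(R)$ be the subgroup where the lower left block is divisible by $\varepsilon$. Let $I^-(R')\subset G(R')$ be the subgroup where the upper right block is divisible by $\varepsilon$. Formal conjugation by $\operatorname{diag}(\varepsilon,1,\dots,1)$ gives a surjective homomorphism
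$$\theta:I(R)\to I^-(R'),\qquad \begin{pmatrix}a&b\\ \varepsilon c&d\end{pmatrix}\mapsto\begin{pmatrix}a&\varepsilon b\\ c&d\end{pmatrix}. \tag{1.2.1}$$
We denote its kernel by $N(R)$. The groups $I$ and $I^-$ are the preimages of parabolic subgroups over $\bar R$. So the Iwasawa decomposition over $\bar A$ gives
$$G(A)=I(A)K,\qquad G(A')=I^-(A')K'. \tag{1.2.2}$$
Since $D$ is flat over $\Lambda/\varepsilon^n$, we also have
$$\theta(I(A)\cap K_D)=I^-(A')\cap K'_D. \tag{1.2.3}$$

Geometrically, a point of $I(F)\backslash G(A)/K=I(F)\backslash I(A)/I(O)$ is a bundle $E$ together with a line subbundle $\ell\subset\bar E$. The map $\theta$ sends it to the bundle
$$E_\ell=\operatorname{Ker}(E\to\bar E/\ell)\otimes\mathcal O_{C'}$$
on $C'$, together with the exact sequence
$$0\to\bar E/\ell\to\bar E_\ell\to\ell\to0. \tag{1.2.4}$$
Thus $\theta$ induces a surjection from pairs $(E,\ell)$ to bundles on $C'$ with a quotient line bundle of the reduction. Its fibers are finite because $N(F)\backslash N(A)$ is compact.

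**(1.3) Fourier expansion.** Let $H$ be a second countable locally compact group and $\Gamma$ a discrete subgroup. Let $M$ be a closed abelian normal subgroup such that $(\Gamma\cap M)\backslash M$ is compact. For a character $\chi$ of this quotient and a function $f$ on $\Gamma\backslash H$, put
$$f_\chi(x)=\int_{(\Gamma\cap M)\backslash M}f(yx)\overline{\chi(y)}\,dy.$$
Let $S\subset H$ be the stabilizer of $\chi$. Let $\sigma_\chi\subset L^2((\Gamma\cap S)\backslash S)$ be the subrepresentation on which $M$ acts by $\chi$. We use Mackey's theory [M] in the following form.

**(1.3.1) Proposition.** *(a) The space $L^2(\Gamma\backslash H)$ is the Hilbert sum of subrepresentations indexed by the $\Gamma$-orbits of characters $\chi$. The map $f\mapsto f_\chi$ identifies the summand of $\chi$ with $\operatorname{Ind}_S^H\sigma_\chi$.*

*(b) Every closed invariant subspace of this summand is induced from a closed invariant subspace of $\sigma_\chi$.*

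*Proof:* Expanding in Fourier series along $M$ identifies the summand with the representation induced from the character of $(\Gamma\cap S)M$ which is trivial on $\Gamma\cap S$ and equal to $\chi$ on $M$. Induction in stages gives (a).

The group $M$ acts on $\operatorname{Ind}_S^H\sigma_\chi$ by multiplication by functions which separate the points of $S\backslash H$. It therefore generates $L^\infty(S\backslash H)$, and (b) follows from the imprimitivity theorem. Q.E.D.

We will use two more standard facts. First, for a compact open subgroup $J\subset H$,
$$(\operatorname{Ind}_S^H\sigma)^J=\bigoplus_{x\in S\backslash H/J}\sigma^{S\cap xJx^{-1}}. \tag{1.3.2}$$
Second, if $T$ is a bounded intertwining operator between unitary representations, then the closure of its image is isomorphic to a subrepresentation of its source.

## §2. Cuspidal functions

**(2.1) The operators $\Theta_d$.** Let $n\ge3$, and put $m=n-1$. Call $\varphi\in\mathcal V(C',0)$ *strongly cuspidal* if its integrals over $(U\cap G^{m-1})(F')\backslash(U\cap G^{m-1})(A')$ vanish, for all $U$ and all right translates of $\varphi$. Since $\varphi$ is left $G(F')$-invariant, the same then holds for conjugates of $U$ by permutation matrices.

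For $d\in\mathbb Z$ define a function on $X/K$ by
$$(\Theta_d\varphi)(E)=\sum_{\substack{\ell\subset\bar E\\ r\deg\ell-\deg\bar E=d}}\varphi(E_\ell). \tag{2.1.1}$$
A bundle on $\bar C$ has only finitely many line subbundles, and only finitely many quotient line bundles, of a given degree. By (1.2), only finitely many pairs $(E,\ell)$ therefore contribute to (2.1.1). So $\Theta_d\varphi\in\mathcal V(C,0)$.

In adelic terms,
$$(\Theta_d\varphi)(x)=\sum_{\gamma\in I(F)\backslash G(F)}\Phi(\gamma x).$$
Here, for $i\in I(A)$ and $\kappa\in K$, the value $\Phi(i\kappa)$ is $\varphi(\theta(i))$ if the pair defined by $i$ satisfies the degree condition, and is $0$ otherwise.

**(2.1.2) Proposition.** *If $\varphi$ is strongly cuspidal, then $\Theta_d\varphi$ is cuspidal.*

*Proof:* Let $Q$ be a proper standard parabolic subgroup with unipotent radical $U$. We have $I(F)\backslash G(F)=\mathbb P^{r-1}(\bar F)$, so the double cosets $I(F)\backslash G(F)/Q(F)$ are represented by permutation matrices $w$. Unfolding the sum, and using that $U$ is normal in $Q$, we write the constant term as a sum of integrals
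$$\int_{(U_w\cap I)(F)\backslash U_w(A)}\Phi(ux)\,du,\qquad U_w=wUw^{-1},\quad x\in G(A).$$
It suffices to show that the integral of $\Phi(ux)$ over $(U_w\cap I)(F)\backslash(U_w\cap I)(A)$ vanishes for every $x$.

Write $x=i\kappa$. Multiplying $i$ by an element of $(U_w\cap I)(A)$ does not affect the degree condition. Moreover, $\theta$ maps $U_w\cap I$ onto $U_w\cap I^-$. So our integral is either zero or proportional to
$$\int_{(U_w\cap I^-)(F')\backslash(U_w\cap I^-)(A')}\varphi(u\,\theta(i))\,du.$$
Since $m\ge2$, the group $U_w\cap I^-$ contains $U_w\cap G^{m-1}$ as a normal subgroup. Integrating over that subgroup first gives zero. Q.E.D.

**(2.1.3) Proposition.** *If $\varphi\ne0$, then the functions $\Theta_d\varphi$, $d\in\mathbb Z$, span an infinite-dimensional space.*

*Proof:* Fix $E'$ with $\varphi(E')\ne0$. The bundle $\bar E'$ has infinitely many quotient line bundles. Their degrees are bounded below, and there are finitely many in each degree. So there are quotients $\ell$ of arbitrarily large degree.

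Take $\ell$ whose degree exceeds that of every line subbundle of $\bar E'$. By (1.2), it comes from a pair $(E,\ell)$ with $E_\ell=E'$. Any line subbundle of $\bar E$ other than $\ell$ maps nontrivially to $\bar E/\ell$, which is contained in $\bar E'$ by (1.2.4). It thus has smaller degree than $\ell$.

Hence, for $d=r\deg\ell-\deg\bar E$, the sum (2.1.1) has a single term, and $(\Theta_d\varphi)(E)=\varphi(E')\neq0$. As $\deg\ell$ grows, these bundles $E$ run through infinitely many points of $X/K$. But a finite-dimensional space of finitely supported functions is supported on a finite set. Q.E.D.

**(2.2) A strongly cuspidal function in length 2.** Let $n=3$ and $g\ge1$. Choose a nonzero regular 1-form $\omega$ on $\bar C$. The sum of the residues of $a\omega$, followed by a nontrivial character of $k$, defines a nontrivial character $\psi_\omega$ of $\bar A$. It is trivial on $\bar F+\bar O$.

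Choose $\alpha\in\operatorname{Mat}_r(k)$ with trace zero and irreducible characteristic polynomial. To see that it exists, note that $\mathbb F_{q^r}$ has $q^{r-1}$ elements of trace zero. For $r\geq3$ the proper subfields together have fewer elements than that. For $r=2$ they contain no element of trace zero other than $0$.

For $\beta$ in the $G(k)$-conjugacy class of $\alpha$, put
$$\chi_\beta(1+\varepsilon Y)=\psi_\omega(\operatorname{tr}\beta Y).$$
This is a character of $G^1(A')$, trivial on $G^1(F')$ and on $G^1(O')$. Define
$$\varphi(\gamma y\kappa)=\sum_\beta\chi_\beta(y),\qquad \gamma\in G(F'),\ y\in G^1(A'),\ \kappa\in K',$$
and let $\varphi=0$ elsewhere.

This is well defined. Indeed, if $\gamma y\kappa\in G^1(A')$, then $\gamma$ and $\kappa^{-1}$ reduce to the same element of $G(k)$. That element lifts to $G(\Lambda/\varepsilon^2)\subset G(F')\cap K'$, and conjugation by the lift permutes the $\chi_\beta$. The function $\varphi$ is supported on the lifts of the trivial bundle, and $\varphi(1)\ne0$.

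**(2.2.1) Proposition.** *The function $\varphi$ is strongly cuspidal.*

*Proof:* Left multiplication by $G^1(A')$ preserves $G(F')G^1(A')K'$, so we need only consider $x=\gamma y\kappa$. For $u\in(U\cap G^1)(A')$,
$$\varphi(ux)=\sum_\beta\chi_\beta(\gamma^{-1}u\gamma)\chi_\beta(y).$$
If the character $u\mapsto\chi_\beta(\gamma^{-1}u\gamma)$ were trivial, then $\beta$ would preserve a proper nonzero subspace of $\bar F^r$. This is impossible, since $k$ is algebraically closed in $\bar F$ and so the characteristic polynomial of $\beta$ stays irreducible. Each term therefore integrates to zero. Q.E.D.

**(2.3) Proof of Theorem 0.2.2.** For $n=3$, combine Propositions 2.1.2, 2.1.3 and 2.2.1. For $n>3$, pull back functions from $C\bmod\varepsilon^3$. This operation is injective and preserves finite support and cuspidality. The last assertion of the theorem follows from Theorem 0.2.1, proved below. Q.E.D.

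## §3. Heisenberg modules

**(3.1) Characters.** From now on $r=2$. Since $q$ is odd, the Lie algebra of $G$ is $\mathfrak g=\mathfrak{sl}_2$, and the trace form on it is nondegenerate.

Choose a character $\psi$ of $A/F$ which is nontrivial on $\varepsilon^{n-1}A$. Let $\bar\psi$ be the resulting character of $\bar A\cong\varepsilon^{n-1}A$. The map $a\mapsto\psi(a\,\cdot)$ identifies $F$ with the dual of $A/F$. Indeed, on the graded pieces for powers of $\varepsilon$ it is the classical duality between $\bar F$ and $\bar A/\bar F$.

For $2j\ge n$ the group $G^j$ is abelian. The characters of $G^j(F)\backslash G^j(A)$ are then
$$\psi_\eta(1+Y)=\psi(\operatorname{tr}\eta Y),\qquad\eta\in\mathfrak g(F/\varepsilon^{n-j}).$$
For $n\ge2$ and $j=n-1$ they are indexed by $\mathfrak g(\bar F)$. We write $f_\eta$ and $\sigma_\eta$ for the objects of (1.3) associated with $\psi_\eta$.

**(3.2) Invariance under the centralizer.** Let $n\ge2$ and $0\ne\eta_0\in\mathfrak g(\bar F)$. The centralizer of $\eta_0$ in $G(\bar R)$, for $R=F$ or $A$, is $Z_0(\bar R)=\bar R[\eta_0]^\times/\bar R^\times$. The group $Z_0(\bar F)$ is infinite.

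Let $L(\eta_0)$ be the part of $L^2(G^1(F)\backslash G^1(A))$ on which $G^{n-1}(A)$ acts by $\psi_{\eta_0}$. The quotient being compact, $L(\eta_0)$ is a Hilbert sum of irreducible representations. The group $G(\bar A)$ acts by conjugation on isomorphism classes of representations of $G^1(A)$.

**(3.2.1) Proposition.** *The class of every irreducible $\rho\subset L(\eta_0)$ is fixed by $Z_0(\bar A)$.*

*Proof:* Put $j=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor\ge1$. Apply Proposition 1.3.1 to $G^j(A)\subset G^1(A)$. We obtain $\eta\in\mathfrak g(F)$ lifting $\eta_0$ and an isomorphism $\rho\cong\operatorname{Ind}_S^{G^1(A)}\sigma$. Here $S$ is the stabilizer of $\eta\bmod\varepsilon^l$, and $\sigma$ is an irreducible representation of $S$ in which $G^j(A)$ acts by $\psi_\eta$.

The matrix $\eta$ has a cyclic vector, so its commutant modulo $\varepsilon^l$ consists of polynomials in $\eta$. Put $Z=A[\eta]^\times/A^\times$ and $Z^1=Z\cap G^1(A)$. Then $S=Z^1G^l(A)$. The abelian group $Z$ normalizes $S$ and maps onto $Z_0(\bar A)$. So it suffices to show that $Z$ fixes the class of $\sigma$.

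For $z\in Z^1$ and $s=1+Y\in G^l(A)$ we have
$$zsz^{-1}s^{-1}=1+(zYz^{-1}-Y),$$
because $zYz^{-1}-Y$ is divisible by $\varepsilon^{l+1}$ and $\varepsilon^{2l+1}=0$. This element lies in $G^j(A)$, and $\psi_\eta$ is trivial on it. Therefore $S_0=Z^1G^j(A)$ acts in $\sigma$ by operators commuting with $\sigma(S)$, that is, by a character $\chi$. This character is fixed by $Z$, which centralizes $Z^1$ and fixes $\psi_\eta$. If $n$ is even, then $S=S_0$ and we are done.

Let $n$ be odd. Then $S/S_0=\mathfrak g(\bar A)/\bar A\eta_0$, and commutators act in $\sigma$ by the pairing
$$(Y,Y')\mapsto\bar\psi(\operatorname{tr}\eta_0[Y,Y']).$$
This pairing is perfect. In suitable coordinates it is $\bar\psi(xy'-x'y)$ on $\bar A^2$. We claim that $\sigma$ is determined by $\chi$, which will finish the proof.

The lattice $\bar O\oplus\bar O^\perp$ is its own orthogonal. Let $P\subset S$ be its preimage. Then $\sigma(P)$ is commutative and $P/S_0$ is compact, so $\sigma|_P$ is a sum of characters extending $\chi$. By perfectness, $S$ permutes all such extensions transitively, with stabilizer $P$.

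Fix one extension $\chi_P$. It follows that $\sigma$ contains a unit vector $\xi$ transforming by $\chi_P$, the vacuum of the lattice. For $s\notin P$ the vector $\sigma(s)\xi$ transforms by a different character, and so is orthogonal to $\xi$. The matrix coefficient of $\xi$ is thus $\chi_P$ extended by zero. It determines the irreducible representation $\sigma$. Q.E.D.

## §4. Hecke-finite functions

**(4.1) Five summands.** Let $n\ge2$. Apply Proposition 1.3.1 to $G^{n-1}(A)\subset G(A)$. An element $\eta\in\mathfrak g(\bar F)$ is of one of four kinds: zero, elliptic (without eigenvalues in $\bar F$), split semisimple, or nonzero nilpotent. The nonzero nilpotent elements form the single orbit of $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

The stabilizer $S_e$ of $\psi_e$ is the subgroup of $I(A)$ defined by $a\equiv d\bmod\varepsilon$, in the notation of (1.2.1). It contains the normal subgroup
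$$N(A)=\left\{\begin{pmatrix}1+\varepsilon^{n-1}\alpha&\varepsilon^{n-2}\beta\\0&1\end{pmatrix}\right\}.$$
Split $\sigma_e$ into its $N(A)$-invariants and their orthogonal complement. We call the two induced representations *degenerate* and *ramified*, respectively. This gives a $G(A)$-invariant decomposition
$$L^2(X)=L^0\oplus L^{\rm ell}\oplus L^{\rm ram}\oplus L^{\rm split}\oplus L^{\rm deg}. \tag{4.1.1}$$
The summand $L^0$ consists of the functions pulled back from $C'$. A smooth function in the nilpotent part lies in $L^{\rm ram}$ if and only if
$$\int_{N(F)\backslash N(A)}f_e(ux)\,du=0\quad\text{for all }x\in G(A). \tag{4.1.2}$$

**(4.2) The elliptic and ramified summands.**

**(4.2.1) Proposition.** *Every $K_D$-invariant function in $L^{\rm ell}$ or $L^{\rm ram}$ vanishes wherever $\iota>2g-2+\deg D$.*

*Proof:* Represent such a point by $x=i\kappa$ with $i\in I(A)$ and $\kappa\in K$, in such a way that the first basis vector spans a line subbundle $\ell\subset\bar E$ of maximal degree. Then $xK_Dx^{-1}=iK_Di^{-1}$.

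Let $a,d\in\bar A^\times$ be the diagonal entries of $i$ modulo $\varepsilon$. The lattice $\mathfrak a=(a/d)\bar O(-D)\subset\bar A$ represents the line bundle $\mathcal Hom(\bar E/\ell,\ell)(-D)$. Its degree exceeds $2g-2$, so its $H^1$ vanishes:
$$\bar A=\bar F+\mathfrak a. \tag{4.2.2}$$

Suppose that $f_\eta(x)\ne0$. Then $\psi_\eta$ is trivial on $G^{n-1}(A)\cap xK_Dx^{-1}$, and also on $G^{n-1}(F)$. By (4.2.2) it is trivial on all matrices $1+\varepsilon^{n-1}\beta e$ with $\beta\in A$. So $\eta$ is upper triangular. This proves the assertion for $L^{\rm ell}$.

Let $f\in L^{\rm ram}$. The only possible $\eta$ are now the nonzero multiples of $e$, and these are conjugate to $e$ by diagonal elements $t\in G(F)$. Replacing $x$ by $t^{-1}x$ changes neither the point of $X$ nor $\ell$. So it is enough to prove that $f_e(x)=0$.

The coordinate $\beta\bmod\varepsilon$ is a homomorphism $N(A)\to\bar A$ with kernel $N(A)\cap G^{n-1}(A)$. The character $\psi_e$ is trivial on this kernel. Since $N$ is normal in $I$, the subgroup $N(A)\cap xK_Dx^{-1}$ maps onto $\mathfrak a$. By (4.2.2), the function $u\mapsto f_e(ux)$ is therefore constant on $N(A)$. By (4.1.2) it is zero. Q.E.D.

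**(4.3) The split summand.** We begin with a remark used in this and the next subsection. Let $W\subset L^2(X)^{K_D}$ be a finite-dimensional $\mathcal H_D$-stable subspace, and let $\widehat W$ be the closed span of its $G(A)$-translates. Averaging over $K_D$ shows that $\widehat W^{K_D}=W$. Every nonzero closed subrepresentation of $\widehat W$ receives a nonzero projection of $W$. So its space of $K_D$-invariants is nonzero and finite-dimensional.

**(4.3.1) Proposition.** *The space $(L^{\rm split})^{K_D}$ has no nonzero finite-dimensional $\mathcal H_D$-stable subspace.*

*Proof:* Suppose that $W$ is one. After a projection, we may assume that it belongs to the orbit of a single diagonal element $\eta$. The stabilizer of $\psi_\eta$ is $S=T(A)G^1(A)$, where $T$ is the diagonal torus. Write $\sigma=\sigma_\eta$. By Proposition 1.3.1 and (1.3.2), there are a closed invariant subspace $\sigma'\subset\sigma$ and a compact open subgroup $J\subset S$ such that
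$$0<\dim(\sigma')^J<\infty.$$

The space $(S\cap G(F))\backslash S$ fibers over $T(\bar F)\backslash T(\bar A)$. Accordingly, $\sigma|_{G^1(A)}$ is a direct integral of conjugates of $L(\eta)$ by elements of $T(A)$. By Proposition 3.2.1, it is a Hilbert sum of isotypic components $\rho\otimes\mathcal M_\rho$, each stable under $S$. The subspace $\sigma'$ is the sum of its intersections with these components. So we may assume that it lies in one of them, $\rho\otimes\mathcal M$.

On this component $\sigma(s)=\omega(s)\otimes\tau(s)$, with unitary factors that are unique up to scalars. The operators $\omega(s)\otimes1$ belong to the von Neumann algebra generated by $G^1(A)$. The operators $\tau(s)$ form a projective representation of the abelian group $S/G^1(A)=T(\bar A)$.

Choose $t\in T(A)$ whose image in $T(\bar A)=\bar A^\times$ has nonzero degree, and put
$$u=1\otimes\tau(t)=(\omega(t)\otimes1)^{-1}\sigma(t).$$
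This unitary operator preserves $\sigma'$.

Grade $\rho\otimes\mathcal M$ by the degree of the point of $T(\bar F)\backslash T(\bar A)$. The group $G^1(A)$ preserves the grading, hence so does $\omega(t)\otimes1$, while $\sigma(t)$ shifts it. So $u$ shifts the grading by a nonzero amount. Consequently no positive power of $u$ has an eigenvector.

On the other hand, for $s\in J$ we have $\sigma(s)u\sigma(s)^{-1}=c(s)u$, where $c$ is a continuous character of $J$. Since $J$ is profinite, $c$ has some finite order $h$. Then $u^h$ commutes with $J$ and preserves the nonzero finite-dimensional space $(\sigma')^J$. It thus has an eigenvector, a contradiction. Q.E.D.

**(4.4) The degenerate summand.** Here we pass to the neighboring subquotient.

**(4.4.1) Proposition.** *The space $(L^{\rm deg})^{K_D}$ has no nonzero finite-dimensional $\mathcal H_D$-stable subspace.*

*Proof:* Suppose that $W$ is one, and put $m=n-1$. The map $\theta$ identifies $S_e/N(A)$ with the group $S^-\subset G(A')$ of elements which are lower unipotent modulo $\varepsilon$. It identifies $\sigma_e^{N(A)}$ with the part of $L^2((S^-\cap G(F'))\backslash S^-)$ on which
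$$\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c\in\varepsilon^{m-1}A',$$
acts by $\psi'(c)=\psi(\varepsilon c)$. We use $\psi'$ as the character (3.1) for the curve $C'$.

*The case $n=2$.* Here $S^-\cong\bar A$. So $L^{\rm deg}$ is induced from the character $\psi'\circ\theta$ of $S_e$, and it is irreducible by Proposition 1.3.1. The ideles $t\in\bar A^\times/\bar O^\times$ give distinct double cosets $S_e\operatorname{diag}(t,1)K_D$. Such a coset contributes to (1.3.2) whenever $\psi'$ is trivial on $t^{-1}\bar O$, which happens for infinitely many $t$. This contradicts the remark in (4.3).

*The case $n\ge3$.* Apply Proposition 1.3.1 to $G^{m-1}(A')\subset S^-$. The characters which occur correspond to elements $\eta_0\in\mathfrak g(\bar F)$ with upper right entry $1$. No nontrivial lower unipotent matrix commutes with such an element, so its stabilizer in $S^-$ is $G^1(A')$. Thus $\sigma_e^{N(A)}$ is a sum of representations induced from the spaces $L(\eta_0)$ of the curve $C'$.

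Put $H=\theta^{-1}(G^1(A'))$. Using Proposition 1.3.1(b) twice, we find that $\widehat W$ has a subrepresentation isomorphic to
$$\pi=\operatorname{Ind}_H^{G(A)}(\rho\circ\theta),$$
with $\rho\subset L(\eta_0)$ irreducible and $\eta_0\neq0$. By (4.3), the space $\pi^{K_D}$ is nonzero and finite-dimensional.

We compute this space by (1.3.2). The group $H$ is normal in $I(A)$, and the quotient is $B^-(\bar A)$, where $B^-$ is the lower triangular Borel subgroup. By (1.2.2),
$$H\backslash G(A)/K=B^-(\bar A)/B^-(\bar O)=G(\bar A)/G(\bar O). \tag{4.4.2}$$
The last set carries an action of all of $G(\bar A)$. This is the symmetry announced in (0.3).

Put $J=G^1(A')\cap K'_D$, which is a normal subgroup of $K'$. For $y\in G(A')$ put
$$\delta(y)=\dim\rho^{\,yJy^{-1}}.$$
This number depends only on the image of $y$ in $G(\bar A)/G(\bar O)$. By (1.2.3), the double coset $Hi\kappa K_D$, with $i\in I(A)$ and $\kappa\in K$, contributes a space of dimension $\delta(\theta(i))$ to $\pi^{K_D}$. By (4.4.2), every point of $G(\bar A)/G(\bar O)$ arises in this way. So $\delta$ is a nonzero function with finite support on $G(\bar A)/G(\bar O)$.

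By Proposition 3.2.1, applied to $C'$, the function $\delta$ is invariant under $Z_0(\bar F)$. This group is infinite and discrete in $G(\bar A)$, so it acts on $G(\bar A)/G(\bar O)$ with finite stabilizers. All its orbits are therefore infinite, a contradiction. Q.E.D.

**(4.5) Proof of Theorem 0.2.1.** We use induction on $n$.

For $n=1$ we recall the classical argument. Let $W\neq0$ be a finite-dimensional $\mathcal H_D$-stable subspace of $\mathcal V(C,D)$. Choose $f\in W$ and a bundle $E$ with level structure such that $f(E)\ne0$ and $\iota(E)$ is as large as possible. Suppose that $\iota(E)>2g-2+\deg D$.

Let $\ell\subset E$ be a line subbundle of maximal degree, let $v\notin D$ be a closed point, and put $E^+=E+\ell(v)$. The standard Hecke operator $T_v$ sums $f$ over the $q^{\deg v}+1$ subsheaves of $E^+$ of colength one at $v$. One of them contains $\ell(v)$. It has larger $\iota$ than $E$, so $f$ vanishes on it.

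The remaining subsheaves include $E$. They are permuted transitively by the automorphisms $1+s$ of $E^+$ with $s\in\operatorname{Hom}(E/\ell,\ell(v-D))$, because $H^1(\mathcal Hom(E/\ell,\ell)(-D))=0$. These automorphisms preserve the level structure. Hence
$$(T_vf)(E^+)=q^{\deg v}f(E)\ne0.$$
Since $\iota(E^+)>\iota(E)$, this contradicts the choice of $E$.

Now let $n\ge2$, and let $f$ be Hecke-finite. The projections (4.1.1) commute with $\mathcal H_D$. So the split and degenerate components of $f$ vanish, by Propositions 4.3.1 and 4.4.1. The elliptic and ramified components have the required support by Proposition 4.2.1.

The component in $L^0$ is the average of $f$ over $G^{n-1}(A)$, so it is the pullback of a finitely supported function for $C'$. That function is Hecke-finite, since $\mathcal H_D$ maps onto the Hecke algebra of $C'$. The inductive assumption applies to it. Q.E.D.

By Proposition 4.2.1, the spaces $(L^{\rm ell})^{K_D}$ and $(L^{\rm ram})^{K_D}$ are finite-dimensional $\mathcal H_D$-submodules of $\mathcal V(C,D)$. They therefore consist of Hecke-finite functions. Denoting the space of all Hecke-finite functions by $\mathcal V_{\rm fin}$, we obtain the following description.

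**(4.5.1) Corollary.** *For $G=PGL_2$ and $n\ge2$,*
$$\mathcal V_{\rm fin}(C,D)=\mathcal V_{\rm fin}(C',D')\oplus(L^{\rm ell})^{K_D}\oplus(L^{\rm ram})^{K_D}.$$
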